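\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cac}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{cortwo}{Corollary 2}
\newtheorem*{thmthree}{Theorem 3}
\numberwithin{equation}{section}

\title[Sublinear growth of the Allen--Cahn min-max values]{A short proof of the sublinear growth of the Allen--Cahn min-max values}
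\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaspar and Guaraco proved that on a closed $n$-manifold the $p$-th min-max value of the Allen--Cahn energy is of order $p^{1/n}$ as $\e\to0$. We give a short, elementary proof, which shows that this value is comparable to $\min\{p^{1/n},\e^{-1}\}$ for all $p$ and all $\e$. The upper bound comes from averaging a function with values $\pm1$ that jumps across $O(p)$ small spheres. The lower bound comes from the $L^1$ Poincar\'e inequality. We also reprove their comparison with the widths of the area functional, replacing the Almgren--Pitts interpolation theorems by the submodularity of the perimeter.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n$. The solutions of the Allen--Cahn equation
\begin{equation}\label{ac}
-\e\Delta u+W'(u)/\e=0
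\end{equation}
are the critical points of
\[
E_\e(u)=\int_M e_\e(u),\qquad e_\e(u)=\frac{\e}{2}|\nabla u|^2+\frac{W(u)}{\e},\qquad u\in H^1(M).
\]
Here $W\ge0$ is a smooth even double-well potential: its only critical points are a local maximum at $0$ and nondegenerate minima at $\pm1$, where it vanishes. Since $E_\e$ is even, it has a sequence of min-max values
\[
c_\e(p)=\inf_{A\in\F_p}\ \sup_{u\in A}E_\e(u),\qquad p=1,2,\dots,
\]
where $\F_p$ consists of the compact symmetric subsets of $H^1(M)\setminus\{0\}$ of cohomological index at least $p+1$. Gaspar and Guaraco \cite{GG} determined the order of growth of these values. The purpose of this note is to give a simpler proof of their theorem.

\subsection*{The relation with minimal hypersurfaces}
Energy bounds that do not depend on $\e$ matter because of the following result of Guaraco, which builds on work of Hutchinson, Tonegawa and Wickramasekera. We use it only for the last sentence of Corollary 2.

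\begin{thmA}[\cite{Gua}]
Let $n\ge3$, and let $u_k$ solve \eqref{ac} with $\e=\e_k\to0$. Suppose that $\sup|u_k|$, $E_{\e_k}(u_k)$ and the Morse indices are bounded. Then a subsequence of the measures $(2\sigma)^{-1}e_{\e_k}(u_k)\,d\hm^n$ converges to the weight of a stationary integral varifold, the \emph{limit-interface}. Its support is a smooth embedded minimal hypersurface away from a set of dimension at most $n-8$.
\end{thmA}

The counterparts of the $c_\e(p)$ for the area are the widths $\omega_p(M)$. They are of order $p^{1/n}$ by Gromov \cite{Gro} and Guth \cite{Guth}; see also Marques--Neves \cite{MN1}. The upper bound in \cite{GG} transfers Guth's bend-and-cancel construction to $H^1(M)$. It uses a cubical model of $M$, a deformation onto its skeleton, and distance functions modified by the complex roots of a polynomial, whose continuity in $H^1$ is delicate. Dey \cite{Dey} later proved that $c_\e(p)\to2\sigma\omega_p(M)$. Together with the Gromov--Guth bounds this gives a second, longer proof.

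\subsection*{Results and organization}
Section \ref{sec:minmax} sets up the min-max problem. Sections \ref{sec:upper} and \ref{sec:lower} prove the main theorem, which is \cite[Theorem 4]{GG} in a form that is uniform in $\e$.

\begin{thmone}
There is $C=C(M,W)>1$ such that, for all $p\in\N$ and all $\e>0$,
\[
C^{-1}\min\{p^{1/n},\e^{-1}\}\le c_\e(p)\le C\min\{p^{1/n},\e^{-1}\}.
\]
In particular,
$\displaystyle C^{-1}p^{1/n}\le\liminf_{\e\to0}c_\e(p)\le\limsup_{\e\to0}c_\e(p)\le Cp^{1/n}$.
\end{thmone}

The proof uses one maximal net in $M$, the Borsuk--Ulam property of the index, and the Poincar\'e inequality on a ball. The point of the upper bound is that a family of functions with values $\pm1$ only has to be continuous in $L^1$. Averaging at scale $\e$ makes it continuous in $H^1$, and handles colliding interfaces with no further work. Standard critical point theory then gives \cite[Corollary 5]{GG}.

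\begin{cortwo}
For small $\e$, equation \eqref{ac} has at least $C^{-1}\e^{-n}$ nonconstant solutions. For each $p$ and all small $\e$, one of them has energy $c_\e(p)$ and Morse index at most $p$. If $n\ge3$, these have a limit-interface as in Theorem A, of mass $(2\sigma)^{-1}\liminf_{\e\to0}c_\e(p)$.
\end{cortwo}

Section \ref{sec:comp} gives a new proof of the other estimate for $c_\e(p)$ in \cite{GG}, their Theorem 6.1. It is not needed for Theorem 1.

\begin{thmthree}
If $n\ge2$, then $\displaystyle\omega_p(M)\le\frac1{2\sigma}\liminf_{\e\to0}c_\e(p)$ for every $p\in\N$.
\end{thmthree}

The original proof goes through Zhou's interpolation theorem \cite{Zhou}, the Almgren extension and Almgren's isomorphism. Here they are replaced by an explicit homotopy and the pasting inequality of Lemma \ref{paste}. The results of \cite{GG} on solutions of least positive energy and on large $\e$ are a separate topic, which we do not treat.

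\subsection*{Remark 1}
The work closest to Section \ref{sec:upper} is that of Caselli, Florit-Simon and Serra \cite[\S3.1.3]{CFS} on the fractional Allen--Cahn energy. They line up small cells and take the sign of a polynomial in one variable, and our Step 1 is a version of their construction. Functions with jumps have finite fractional energy, but they are not in $H^1$. What we add is the averaging that makes the construction work for $E_\e$, with an estimate that needs only the volume of a spherical shell. Talipov \cite{Tal} smooths families of sign functions by the heat flow, in order to study nodal sets. In Section \ref{sec:lower}, the use of $p$ disjoint balls goes back to Gromov and follows \cite{Guth,GG}, and \eqref{mm} is the Modica--Mortola inequality \cite{Mo}. The Poincar\'e inequality takes the place of the De Giorgi lemma and the level set estimates of \cite{GG}.

\subsection*{Remark 2}
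In Section \ref{sec:comp}, the choice of level sets by the coarea formula is taken from \cite{Gua,GG}. Interpolating one small region at a time, and then one skeleton at a time, is the scheme of Pitts \cite{Pitts} and Zhou \cite{Zhou}. See also \cite[Lemma 1.12]{CLS} for paths between nested sets. The simplification is Lemma \ref{paste}, which controls the perimeter without any choice of good slices.

\subsection*{Notation}
We write $|\Omega|$ for the volume of a set, $B_s(x)$ for an open geodesic ball, and $\partial B_s(x)=\{d(\cdot,x)=s\}$, which is a point if $s=0$. The letter $C$ denotes positive constants that depend only on $M$ and $W$. We put
\[
\sigma=\int_{-1}^1\sqrt{W(s)/2}\,ds,\qquad \Psi(t)=\int_0^t\sqrt{2W(s)}\,\mathbf 1_{[-1,1]}(s)\,ds .
\]
The function $\Psi$ is odd, $C^1$ and Lipschitz, and $\Psi(1)=\sigma$. For $u\in H^1(M)$,
\begin{equation}\label{mm}
|\nabla\Psi(u)|\le\sqrt{2W(u)}\,|\nabla u|\le e_\e(u).
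\end{equation}

\section{The min-max values of the energy}\label{sec:minmax}

\subsection{The cohomological index}
Let $A$ be a metric space with a free involution, and let $w_A\in H^1(A/\pm;\Z/2)$ be the characteristic class of the double cover $A\to A/\pm$, in Alexander--Spanier cohomology. By definition \cite{FR}, $\Ind A\ge p+1$ if and only if $w_A^p\ne0$. Hence $\Ind S^p=p+1$, and $\Ind A\le\Ind A'$ whenever there is an equivariant continuous map $A\to A'$. This has two consequences.
\begin{itemize}
\item[(I1)] The image of an odd continuous map $S^p\to H^1(M)\setminus\{0\}$ belongs to $\F_p$.
\item[(I2)] If $A\in\F_p$, every odd continuous map $A\to\R^p$ has a zero. Otherwise it could be normalized to an odd map $A\to S^{p-1}$.
\end{itemize}
Applying (I1) to small spheres in a $(p+1)$-dimensional space of smooth functions gives
\begin{equation}\label{trivial}
c_\e(p)\le E_\e(0)=W(0)|M|/\e .
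\end{equation}

\subsection{Small balls}
Fix $r_0>0$ such that every $\exp_x$ is a $2$-bi-Lipschitz diffeomorphism onto $B_{4r_0}(x)$ from the Euclidean ball of the same radius. For $0<s\le3r_0$, $t>0$ and $x,y\in M$, the corresponding Euclidean facts give
\begin{gather}
C^{-1}s^n\le|B_s(x)|\le Cs^n,\qquad
\hm^{n-1}\big(\partial B_s(x)\cap B_t(y)\big)\le C\min\{s,t\}^{n-1},\label{vol}\\
\int_{B_s(x)}|w|\le Cs\int_{B_s(x)}|\nabla w|\qquad\text{if } w\in H^1(M)\text{ and }\int_{B_s(x)}w=0.\label{poincare}
\end{gather}

Given $p$, put $r=\nu p^{-1/n}$, and let $x_1,\dots,x_N$ be a maximal set of points at mutual distances at least $r$. The balls $B_r(x_i)$ cover $M$ and the balls $B_{r/2}(x_i)$ are disjoint, so $N$ is comparable to $r^{-n}$ by \eqref{vol}. We can therefore fix $\nu=\nu(M)\in(0,r_0]$ so that, for every $p$,
\begin{equation}\label{net}
p\le N\le Cp .
\end{equation}
This net is used for both bounds in Theorem 1.

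\subsection{Existence of solutions}
This subsection is not used in the proofs of Theorems 1 and 3. It contains the standard passage from min-max values to solutions, and follows \cite[Theorem 3]{GG}. We quote the abstract result on which it rests.

\begin{thmB}[\cite{FR,Gh1,Gh2}]
Let $\varphi$ be an even $C^2$ functional on a Hilbert space. Suppose that it is bounded below, satisfies the Palais--Smale condition, and has Fredholm Hessian at its critical points. Let $c_p$ be its min-max value over the compact symmetric sets that avoid $0$ and have index at least $p+1$. If $c_p<\varphi(0)$, there is a critical point at level $c_p$ of Morse index at most $p$. If also $c_{p+k}=c_p$ for some $k\ge1$, there are infinitely many critical points at this level of Morse index at most $p+k$.
\end{thmB}

\begin{proposition}\label{exist}
The conclusions of Theorem B hold for $E_\e$ and $c_\e(p)$, and the solutions obtained satisfy $|u|\le1$. For fixed $\e$, equality holds in \eqref{trivial} for all large $p$.
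\end{proposition}

\begin{proof}
Truncation at $\pm1$ is an odd continuous self-map of $H^1(M)\setminus\{0\}$ that does not increase $E_\e$. So $c_\e(p)$ depends only on $W|_{[-1,1]}$, and we may assume that $W$ is a quadratic polynomial near $\pm\infty$. Then $E_\e$ is $C^2$ and coercive, and its gradient is a linear isomorphism plus a compact map. Thus Theorem B applies. Testing \eqref{ac} with $(u-1)_+$ and $(-u-1)_+$ gives $|u|\le1$.

Next choose $b$ with $W(t)\ge W(0)-bt^2$ on $\R$. By (I2), each $A\in\F_p$ contains a function $u$ orthogonal to the first $p$ Laplace eigenfunctions. If the next eigenvalue is at least $2b/\e^2$, then $E_\e(u)\ge E_\e(0)$.
\end{proof}

\begin{proof}[Proof of Corollary 2, given Theorem 1]
For a suitable $C$ and all $p\le C^{-1}\e^{-n}$, Theorem 1 gives $0<c_\e(p)<E_\e(0)$. By Proposition \ref{exist}, each of these levels carries a solution with $|u|\le1$ and Morse index at most $p$. It is nonconstant, because the constant solutions have energy $0$ or $E_\e(0)$. Either the levels are distinct, or one of them carries infinitely many solutions. For the last assertion, apply Theorem A along a sequence that realizes $\liminf_{\e\to0}c_\e(p)$.
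\end{proof}

\section{The upper bound}\label{sec:upper}

Let $p$, $r$ and $x_1,\dots,x_N$ be as in \eqref{net}.

\begin{theorem}\label{upper}
For $0<\e\le r$ there is an odd continuous map $S^p\to H^1(M)$, $a\mapsto u_a$, such that $E_\e(u_a)\le C_1p^{1/n}$ for all $a$, where $C_1=C_1(M,W)$.
\end{theorem}

This gives the upper bound in Theorem 1. Indeed, if $\e\le r$ and $C_1p^{1/n}<E_\e(0)$, then no $u_a$ is zero, and $c_\e(p)\le C_1p^{1/n}$ by (I1). In the remaining cases $E_\e(0)\le Cp^{1/n}$, and \eqref{trivial} applies. The bound $c_\e(p)\le C/\e$ is \eqref{trivial} itself.

\begin{proof}[Proof of Theorem \ref{upper}]
\textbf{Step 1.} \emph{A family of signs.}
Define a discontinuous function $f:M\to\R$ by
\[
f(x)=ir+d(x,x_i),\qquad\text{where $i$ is the first index with }x\in B_r(x_i).
\]
For $a\in S^p$ let
\[
v_a=\sgn\big(a_0+a_1f+\dots+a_pf^p\big).
\]
The function $f$ is continuous away from the $N$ spheres $\partial B_r(x_i)$. The value of $f(x)$ determines both $i$ and $d(x,x_i)$, so each level set of $f$ lies in a single sphere $\partial B_s(x_i)$ with $0\le s<r$. A nonzero polynomial of degree at most $p$ has at most $p$ roots. Hence $v_a$ is locally constant, with values $\pm1$, outside a union $\Sigma_a$ of at most $N+p$ spheres of radius at most $r$. Since $|\Sigma_a|=0$, dominated convergence shows that the odd map $a\mapsto v_a$ is continuous in $L^1(M)$.

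\smallskip
\textbf{Step 2.} \emph{Averaging.}
Let $k(x,y)=(\e-d(x,y))_+$, and for $v\in L^1(M)$ put
\[
Kv(x)=\frac1{m(x)}\int_Mk(x,y)v(y)\,dy,\qquad m(x)=\int_Mk(x,y)\,dy .
\]
The kernel is $1$-Lipschitz in $x$, is at most $\e$, and vanishes for $d(x,y)\ge\e$. By \eqref{vol}, $m\ge\frac\e2|B_{\e/2}(x)|\ge C^{-1}\e^{n+1}$ and $|\nabla m|\le C\e^n$. So $Kv$ is Lipschitz, and the quotient rule gives
\[
|Kv|(x)+\e|\nabla Kv|(x)\le C\e^{-n}\int_{B_\e(x)}|v|\qquad\text{for a.e. }x.
\]
In particular $K:L^1(M)\to H^1(M)$ is a bounded linear map, so $u_a=Kv_a$ is odd and continuous in $a$. Moreover $|u_a|\le1$ and $|\nabla u_a|\le C/\e$. Therefore $e_\e(u_a)\le C/\e$.

\smallskip
\textbf{Step 3.} \emph{The energy.}
If $d(x,\Sigma_a)>\e$, then $v_a$ is constant on $B_\e(x)$, so $u_a(x)=\pm1$. Thus $e_\e(u_a)=0$ on the open set of such points. The rest of $M$ is covered by at most $N+p$ shells $\{|d(\cdot,x_i)-s|\le\e\}$ with $s\le r$. Since $s+\e\le2r$, each shell has volume at most $C\e r^{n-1}$, by \eqref{vol} and the coarea formula. By \eqref{net},
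\[
E_\e(u_a)\le\frac C\e\,(N+p)\,\e r^{n-1}\le C_1p^{1/n}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

The following statement is the lower bound in Theorem 1.

\begin{theorem}\label{lower}
For all $p\in\N$ and $\e>0$ we have $c_\e(p)\ge C^{-1}(p^{-1/n}+\e)^{-1}$.
\end{theorem}

It is the sum of $p$ copies of a local estimate.

\begin{lemma}\label{local}
Let $B$ be a ball of radius $s\le r_0$. If $u\in H^1(M)$ and $\int_B\Psi(u)=0$, then
\[
|B|\le C(s+\e)\int_Be_\e(u).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
By \eqref{net}, we have $p$ disjoint balls $B_i=B_{r/2}(x_i)$, $i\le p$. Their total volume is at least $C^{-1}pr^n=C^{-1}\nu^n$. Let $A\in\F_p$. By (I2), some $u\in A$ satisfies $\int_{B_i}\Psi(u)=0$ for all $i\le p$. Summing Lemma \ref{local} over these balls gives $\nu^n\le C(r+\e)E_\e(u)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
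On all of $\R$ we have $|\Psi|+W\ge\kappa$, where $\kappa=\min\{\Psi(\frac12),W(\frac12)\}>0$. By \eqref{poincare} and \eqref{mm},
\[
\kappa|B|\le\int_B|\Psi(u)|+\int_BW(u)\le Cs\int_Be_\e(u)+\e\int_Be_\e(u).\qedhere
\]
\end{proof}

This completes the proof of Theorem 1.

\section{Comparison with the widths of the area}\label{sec:comp}

In this section $n\ge2$.

\subsection{Sets of finite perimeter and $p$-widths}
Let $\Cac$ be the space of sets of finite perimeter in $M$, modulo null sets. It carries the metric $|\Omega\sd\Omega'|$ and the free involution $\Omega\mapsto\Omega^c$. We use the following textbook facts \cite[Chapter 3]{AFP}. The perimeter is lower semicontinuous, the sets $\Cac_L=\{\Per\le L\}$ are compact, and the coarea formula holds. The measure $\Per(\Omega;\cdot)=\Per(\Omega^c;\cdot)$ has no atoms. For every open set $G$,
\begin{equation}\label{sub}
\Per(\Omega\cup\Omega';G)+\Per(\Omega\cap\Omega';G)\le\Per(\Omega;G)+\Per(\Omega';G).
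\end{equation}
Call a family in $\Cac$ \emph{diffuse} if $\Per(\Omega;B_s(x))\to0$ as $s\to0$, uniformly in $x\in M$ and in the members $\Omega$ of the family. Finite families are diffuse. So is the family of all balls of radius at most $r_0$, by \eqref{vol}.

Let $\mathcal Z$ be the space of mod $2$ boundaries $\partial\Omega$, $\Omega\in\Cac$, with the flat topology. The mass measure of $\partial\Omega$ is $\Per(\Omega;\cdot)$. The map $\partial:\Cac\to\mathcal Z$ is a double cover that identifies $\Omega$ with $\Omega^c$, and its characteristic class is the generator $\lambda$ of $H^1(\mathcal Z;\Z/2)$; see \cite[\S5]{MN2}. A \emph{$p$-sweepout} is a continuous map from a finite cubical complex to $\mathcal Z$ that pulls $\lambda^p$ back to a nonzero class. The width $\omega_p(M)$ is the infimum of the maximal mass over the $p$-sweepouts with no concentration of mass, that is, those whose image is the boundary of a diffuse family \cite{MN1}. (Allowing cycles that do not bound, as in \cite{GG}, cannot increase this infimum.)

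By a \emph{free complex} we mean a finite simplicial complex $X$ with a free simplicial involution. The quotient $X/\pm$ is a finite polyhedron, hence homeomorphic to a cubical subcomplex of a cube \cite[Chapter 4]{BP}. An equivariant continuous map $\Phi:X\to\Cac$ induces a map $X/\pm\to\mathcal Z$ that pulls $\lambda$ back to $w_X$. Therefore
\begin{equation}\label{width}
\omega_p(M)\le\sup_X\Per\circ\,\Phi\qquad\text{if $\Ind X\ge p+1$ and $\Phi(X)$ is diffuse.}
\end{equation}

\subsection{Proof of Theorem 3}
We deduce the theorem from the following interpolation result, which is proved in \S\ref{ss:interp}.

\begin{proposition}\label{interp}
Given $p\ge0$ and $L,\delta>0$, there is $\eta>0$ with the following property. Let $X$ be a free complex of dimension at most $p$. Let $\phi$ be an equivariant map from its vertices to $\Cac_L$ that sends adjacent vertices to sets at distance less than $\eta$. Then $\phi$ has an equivariant continuous extension $\Phi:X\to\Cac_{L+\delta}$ such that $\Phi(X)$ is diffuse and the image of each simplex has diameter less than $\delta$.
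\end{proposition}

\begin{proof}[Proof of Theorem 3]
Fix $\Lambda>\liminf_{\e\to0}c_\e(p)$, $\tau\in(0,1)$ and $\delta>0$. Put $L=\Lambda/(2\Psi(\tau))$ and take $\eta$ from Proposition \ref{interp}. Choose $\e$ with $c_\e(p)<\Lambda$ and $4\e\Lambda<\eta W(\tau)$. Then choose $A\in\F_p$ on which $E_\e<\Lambda$.

\smallskip
\textbf{Step 1.} \emph{Level sets.}
Let $u\in A$. By \eqref{mm} and the coarea formula, there is $s$ with $|s|<\Psi(\tau)$ such that $\phi(u)=\{\Psi(u)>s\}$ has perimeter at most $L$. We have
\[
\{u>\tau\}\subset\phi(u)\subset\{u\ge-\tau\}.
\]
Make this choice for one member of each pair $\pm u$, and set $\phi(-u)=\phi(u)^c$. The inclusions then hold for all $u\in A$. So at each point of $\phi(u)\sd\phi(u')$ we have $|u|\le\tau$, or $|u'|\le\tau$, or $|u-u'|>2\tau$. Since $|\{|u|\le\tau\}|\le\e\Lambda/W(\tau)<\eta/4$,
\begin{equation}\label{close}
|\phi(u)\sd\phi(u')|<\frac\eta2+\frac{\|u-u'\|_{L^1}}{2\tau}\qquad\text{for }u,u'\in A.
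\end{equation}

\smallskip
\textbf{Step 2.} \emph{The parameter space.}
Let $\zeta=\min\{\tau\eta/2,\ \min_A\|u\|_{L^1}\}>0$. Cover $A$ by open $L^1$-balls of radius $\zeta$ centered at the points of a finite symmetric set $V\subset A$. Let $Y$ be the nerve of this cover, with vertex set $V$. The balls around $u$ and $-u$ are disjoint, so $Y$ is a free complex. Barycentric coordinates proportional to $(\zeta-\|\cdot-u\|_{L^1})_+$, $u\in V$, define an equivariant continuous map $A\to Y$. Hence $w_Y^p\neq0$. Let $X$ be the $p$-skeleton of $Y$. Restriction to the $p$-skeleton is injective on $H^p(Y/\pm;\Z/2)$, so $\Ind X\ge p+1$.

\smallskip
Adjacent vertices of $X$ are at $L^1$-distance less than $2\zeta\le\tau\eta$. By \eqref{close}, Proposition \ref{interp} applies to $\phi|_V$, and \eqref{width} gives
\[
\omega_p(M)\le\frac{\Lambda}{2\Psi(\tau)}+\delta .
\]
Now let $\delta\to0$, $\tau\to1$ and $\Lambda\to\liminf_{\e\to0}c_\e(p)$.
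\end{proof}

\subsection{Interpolation}\label{ss:interp}
The first lemma says that if $\Omega$ is close to $T$, then replacing $\Omega$ by $T$ in a fixed region adds almost no perimeter, even when the seam is counted.

\begin{lemma}\label{paste}
Let $T,U\in\Cac$ and $\delta>0$. For all $\Omega\in\Cac$ sufficiently close to $T$,
\[
\Per\big((T\cap U)\cup(\Omega\setminus U)\big)\le\Per(\Omega)+\delta .
\]
\end{lemma}

\begin{proof}
Put $T_-=T\cap U$ and $T_+=T\cup U^c$, so that $T_-\subset T\subset T_+$. The set in question is $(\Omega\cup T_-)\cap T_+$. By two applications of \eqref{sub}, its perimeter is at most
\begin{multline*}
\Per(\Omega\cup T_-)+\Per(T_+)-\Per(\Omega\cup T_+)\\
\le\Per(\Omega)+\big[\Per(T_-)-\Per(\Omega\cap T_-)\big]+\big[\Per(T_+)-\Per(\Omega\cup T_+)\big].
\end{multline*}
As $\Omega\to T$, we have $\Omega\cap T_-\to T_-$ and $\Omega\cup T_+\to T_+$. By lower semicontinuity, each bracket is at most $\delta/2$ when $\Omega$ is close to $T$.
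\end{proof}

\begin{lemma}\label{fill}
Given $L,\delta>0$, there is $\eta>0$ with the following property. Every continuous map $g:S^{j-1}\to\Cac_L$, $j\ge1$, whose image is diffuse and has diameter less than $\eta$, extends to a continuous map $D^j\to\Cac_{L+\delta}$ whose image is diffuse and has diameter less than $\delta$.
\end{lemma}

\begin{proof}
Fix $T\in\Cac_L$. Choose $\rho\in(0,r_0]$ so small that
\[
\Per(T;B_{2\rho}(x))+2\Per(B_s(x))\le\delta/2\qquad\text{for all }x\in M,\ s\le\rho.
\]
Cover $M$ by balls $B_\rho(y_1),\dots,B_\rho(y_\ell)$, and fill them in one at a time. That is, for integers $0\le i<\ell$ and $t\in[i,i+1]$, put
\begin{gather*}
U_t=B_\rho(y_1)\cup\dots\cup B_\rho(y_i)\cup B_{(t-i)\rho}(y_{i+1}),\\
H(t,\Omega)=(T\cap U_t)\cup(\Omega\setminus U_t).
\end{gather*}
The map $H:[0,\ell]\times\Cac\to\Cac$ is continuous. It satisfies $H(0,\Omega)=\Omega$, $H(\ell,\Omega)=T$ and $|H(t,\Omega)\sd T|\le|\Omega\sd T|$.

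For $t\in[i,i+1]$ and $B=B_{(t-i)\rho}(y_{i+1})$ we have $H(t,\Omega)=(H(i,\Omega)\setminus B)\cup(T\cap B)$. The perimeter measure of $T\cap B$ is carried by $B_{2\rho}(y_{i+1})$. So \eqref{sub} gives
\[
\Per(H(t,\Omega))\le\Per(H(i,\Omega))+\Per(T;B_{2\rho}(y_{i+1}))+2\Per(B)\le\Per(H(i,\Omega))+\delta/2 .
\]
Apply Lemma \ref{paste}, with $\delta/2$, to the finitely many sets $U_0,\dots,U_{\ell-1}$. We obtain an open ball $\mathcal N_T\subset\Cac$ centered at $T$, of radius less than $\delta/2$, such that
\[
\Per(H(t,\Omega))\le\Per(\Omega)+\delta\qquad\text{for all }t\in[0,\ell],\ \Omega\in\mathcal N_T.
\]

Let $\eta$ be a Lebesgue number of the cover $\{\mathcal N_T\}$ of the compact set $\Cac_L$. The image of $g$ lies in some $\mathcal N_T$. With the corresponding $H$, extend $g$ by
\[
sz\mapsto H\big(\ell(1-s),g(z)\big),\qquad s\in[0,1],\ z\in S^{j-1}.
\]
This map is continuous and takes values in $\Cac_{L+\delta}\cap\mathcal N_T$. Its image is diffuse, because $U_t$ is a union of at most $\ell$ small balls and, by \eqref{sub},
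\[
\Per(H(t,\Omega);G)\le\Per(\Omega;G)+\Per(T;G)+2\Per(U_t;G)\qquad\text{for open }G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
We use induction on $p$, the case $p=0$ being trivial. Let $\eta_1$ be given by Lemma \ref{fill} for $(L+\delta/2,\delta/2)$, and put $\delta_1=\min\{\delta/2,\eta_1/3\}$. Let $\eta\le\delta_1$ be given by the inductive hypothesis for $(p-1,L,\delta_1)$. Then $\phi$ extends over the $(p-1)$-skeleton, with values in $\Cac_{L+\delta/2}$, and the image of the boundary of each $p$-simplex has diameter less than $2\delta_1+\eta\le\eta_1$.

Since the involution is free, it groups the $p$-simplices in pairs. Extend over one simplex of each pair by Lemma \ref{fill}, and over the other by taking complements. The resulting image is a finite union of diffuse families, so it is diffuse.
\end{proof}

\end{document}
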